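# The Kripke frames that make CTL model checking hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which shapes of transition graphs make CTL model checking inherently sequential. On every class of frames that is closed under subgraphs and invariant under subdivision, the problem is either P-complete or in AC¹(logDCFL) ⊆ NC, and a simple graph criterion tells which. In the first case the operator EU alone, without Boolean operators, is already hard. The second case rests on a proof that CTL model checking on trees is logspace equivalent to LTL path checking. This also improves the upper bound for trees from AC²(logDCFL) to AC¹(logDCFL).

## 1 Introduction

Computation tree logic CTL owes much of its success to its polynomial-time model checking algorithm [3]. The model checking problem is also P-hard [13], so it has no efficient parallel algorithm unless NC = P. An instance consists of a formula and a Kripke model, and one may ask what each of them contributes to this hardness.

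For formulas the question has been studied in detail. Beyersdorff et al. [1] classified the monotone fragments. Krebs, Meier, and Mundhenk [8] treated single temporal operators and showed that existential until EU is P-hard on its own. Their proof lines up the successors of a universal node along a path. Nested untils with marker atoms then evaluate a whole slice of an alternating graph, while the formula for the next slice occurs only once. The Kripke model in that proof is as complicated as the graph it simulates.

For models, much more is known about LTL than about CTL. LTL model checking on a single finite path, called *path checking* [4,12], is NC¹-hard, and Kuhtz and Finkbeiner [11] placed it in AC¹(logDCFL). They also classified transition graphs for LTL [10]: PSPACE-hardness needs a strongly connected component with two cycles, and without one the problem is in coNP. For CTL, Kuhtz [9] showed that model checking on trees is in AC²(logDCFL). P-hardness on simple graphs is known for related problems, namely XPath with upward navigation on trees [7] and simulation on graphs of bounded path-width [5]. To our knowledge two questions have remained open. Is CTL on trees harder than LTL on paths? And where, between trees and arbitrary graphs, does CTL become P-hard?

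We answer the first question in the negative, and the second for all *topological* classes of frames, i.e., those closed under subgraphs and invariant under subdivision. Call a frame *weak* if each strongly connected component is a single state or a cycle. Its *siding depth* counts the cycles and pairs of alternative routes that one can meet in succession. Figure 1 shows the results.

| Frames | CTL model checking |
|---|---|
| trees | logspace equivalent to LTL path checking |
| weak frames of bounded siding depth | in AC¹(logDCFL) |
| weak frames of polylogarithmic siding depth | in NC |
| any topological class of weak frames of unbounded siding depth | P-complete, even for EU alone |
| the subdivisions of any one frame that is not weak | P-complete, even for EU alone |

**Fig. 1.** The complexity of CTL model checking by frame.

The hardness proofs use the marker technique of [8]. We let the outer until also erase old values, so that states can be reused and the wiring of a circuit moves from the frame into the formula. The upper bounds use the connection between path checking and planar monotone circuits from [11] and from Bundala and Ouaknine [2], together with heavy paths [14]. The new step there is to unfold a circuit on the product of two trees into one planar term of polynomial size.

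Section 2 fixes notation. Section 3 treats the hard frames and Section 4 the remaining ones. Section 5 concludes. The five technical claims are proved in the Appendix.

## 2 Preliminaries

### 2.1 Computation Tree Logic CTL

Formulas are built from atoms and constants with ¬, ∧, ∨, the unary operators EX, AX, and the binary operators EU, AU, ER, AR. The operators with F and G are the usual abbreviations. Formulas are trees, without sharing of subformulas, and |φ| is the number of nodes. Exclusive or is not included, since with it even path checking is P-complete [2].

A Kripke model K = (W, R, ξ) has a finite set W of states, a total relation R, and an assignment ξ. The semantics is standard. In particular, α EU β holds at w if some finite path from w ends in a state satisfying β and all its earlier states satisfy α. Release is defined by α AR β ≡ ¬(¬α EU ¬β) and α ER β ≡ ¬(¬α AU ¬β). In our constructions, a set of states also denotes an atom that is true exactly on that set.

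### 2.2 Frames

A *frame* is a finite directed graph without loops or parallel edges. The frame of K is (W, R) with its loops deleted, so a class of frames never restricts loops. A *tree* is a rooted tree with edges directed away from the root.

A *subdivision* of a frame arises by replacing edges with directed paths through new states. A class is *topological* if it is closed under isomorphism and subgraphs and, whenever F′ is a subdivision of F, contains both or neither. Examples are the acyclic frames, the planar frames, the frames of tree-width at most k for k ≥ 2, and the acyclic frames with at most one path between any two states.

*Components* are strongly connected components. A frame is *weak* if every component is a single state or induces exactly a directed cycle. Up to the treatment of loops, this notion is from [10]. The *condensation* of F is the acyclic multigraph on the components that has one edge for every edge of F between different components.

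**Definition 1.** For components X, Y of a weak frame, write X ⇒ Y if in the condensation

1. there are two different paths from X to Y, or
2. some path from X to Y contains a component other than Y that is a cycle.

The *rank* of X, and of its states, is the largest k for which there is a chain X = X₀ ⇒ X₁ ⇒ ⋯ ⇒ Xₖ. The *siding depth* of the frame is the largest rank.

If X′ reaches X and X ⇒ Y, then X′ ⇒ Y. Hence ranks do not increase along edges.

### 2.3 Computational Complexity

The class logDCFL consists of the problems that are logspace reducible to deterministic context-free languages. ACⁱ(logDCFL) is defined by logspace-uniform circuits of polynomial size and depth O(logⁱ n), with unbounded fan-in gates and logDCFL oracle gates. We have NL ⊆ AC¹ ⊆ AC¹(logDCFL) ⊆ AC² ⊆ NC. Reductions are logspace many-one unless stated otherwise.

> **Problem:** CTL-MC(𝒞)
> **Input:** A CTL formula φ, a Kripke model K whose frame is promised to be in 𝒞, and a state w.
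> **Question:** Does K, w ⊨ φ hold?

> **Problem:** LTL-PC
> **Input:** An LTL formula φ over ¬, ∧, ∨, X, U and a nonempty finite word of assignments.
> **Question:** Does φ hold at the first position of the word?

**Theorem 2 ([3,11]).** *CTL-MC(𝒞) is in P for every class 𝒞, and LTL-PC is in AC¹(logDCFL).*

Both halves of the paper use the following operations on words over {0,1}. The operation dupᵢ doubles the i-th letter, and delᵢ deletes it. The operations andᵢ and orᵢ replace letters i and i+1 by their conjunction and disjunction, and swapᵢ exchanges them.

A *list program* is a word together with a sequence of operations dup, and, or, swap. It *accepts* if the last letter of the resulting word is 1. Acceptance is P-hard, by reduction from the monotone circuit value problem [6]. Start with the word of input bits. For each gate, in topological order, duplicate its two arguments, swap the copies to the end, and combine them.

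## 3 Existential Until on Frames with Sidings

We strengthen the P-hardness of EU from [8] by prescribing the frame. Nested untils move truth values against the direction of the edges, like wagons on a track. The frame only has to provide sidings where one wagon can overtake another.

Let a directed path or cycle be given, called the *track*. An *ear* is a directed path a, e₁, …, eₘ, b that is not an edge of the track and meets the track exactly in a and b. We allow a = b. Its *span* is the part of the track between a and b; on a cycle we take the arc from a to b. On a path, the ear is of one of three *kinds*, according to whether a precedes, follows, or equals b.

A *line with k sidings* is a path with k disjoint ears whose spans are disjoint. Removing the spans leaves k+1 *stretches*. A *ring* is a cycle with one ear, and removing the span leaves one stretch. A line or ring has *capacity n* if every ear has at least four inner states and every stretch has at least 6n+1 states.

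**Lemma 3.** *Suppose we are given a list program with k operations whose words have length at most n, and a frame F with a designated induced subgraph that is a ring, or a line with k sidings, of capacity n. Then one can compute in logarithmic space a model K with frame F, a state w, and a formula φ with EU as its only operator, such that K, w ⊨ φ if and only if the program accepts.*

*Proof.* We add a loop at every state, which does not affect EU. States outside the line or ring get no atoms. All our formulas are false there, and we ignore these states.

Number the states of a stretch s₀, s₁, … in the direction of the edges. For 1 ≤ i ≤ 2n, its *slot i* is the pair (s₃ᵢ₋₂, s₃ᵢ₋₁). Every ear has one slot, (e₂, e₃). The first state of a slot is its *head* and the second is its *marker*. Apart from loops, the only predecessor of a marker is its head. The only predecessor of a head is a state that lies in no slot.

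A *load* assigns bits to some of the slots. A formula *describes* a load if it is true exactly at the markers of the loaded slots and at the heads of the slots loaded with 1.

**Claim 1.** *Let φ describe a load, and let P be a set of states disjoint from the loaded slots. Call a loaded slot a* source *if the predecessor of its head is in P. Choose as* targets *some slots contained in P for which the predecessor of the head is not in P. Let M consist of the markers of the targets and of the loaded slots that are not sources. Then*

$$(P \mathbin{\mathrm{EU}} \varphi)\mathbin{\mathrm{EU}} M$$

*describes the following load. The sources are unloaded, the other loaded slots keep their bits, and each target gets the disjunction of the bits of the sources it reaches through P.*

**Claim 2.** *Let φ describe a load in which slots i and i+1 of some stretch hold x and y. Let M′ and M″ consist of the markers of all loaded slots except slot i and except slot i+1, respectively. Then*

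$$((\{s_{3i}\} \mathbin{\mathrm{EU}} \varphi)\mathbin{\mathrm{EU}} M')\mathbin{\mathrm{EU}} M''$$

*describes the load in which slot i holds x ∧ y, slot i+1 is unloaded, and nothing else has changed.*

Between operations, the current word of the program is loaded into slots 1, 2, … of one stretch. Initially this is the last stretch, and the load is described by an atom. Each operation takes the word across one span, from the *old* stretch, which follows the span, to the *new* stretch, which precedes it. On a ring the two coincide.

The *next letter* is the first loaded slot among slots 1, …, n of the old stretch. The *next place* is the first unloaded slot among slots n+1, …, 2n of the new stretch. Let I be the part of the track from the head of the next place up to, but excluding, the head of the next letter. It contains the span, and hence a and b. We use five instances of Claim 1.

| Move | P | Sources | Targets |
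|---|---|---|---|
| pass | I | next letter | next place |
| park | e₂, …, eₘ and the part of I from b on | next letter | ear slot |
| unpark | the track from the head of the next place to a, and e₁ | ear slot | next place |
| fork | I and e₂, …, eₘ | next letter | next place, ear slot |
| join | I and e₁ | next letter, ear slot | next place |

The moves park and fork are applied when the ear slot is unloaded, and unpark and join when it is loaded. In each case P avoids the loaded slots, the sources are as listed, and every target reaches every source through P.

For an operation with index i, we first pass i−1 letters and then proceed as follows.

- For swapᵢ: park, pass, unpark.
- For dupᵢ: fork, unpark.
- For orᵢ: park, join.
- For andᵢ: apply Claim 2 to slots i and i+1 of the old stretch, then pass.

Then we pass the remaining letters. The resulting word now occupies slots n+1, n+2, … of the new stretch. For j = 1, 2, …, we move the bit in slot n+j to slot j by Claim 1, with P running from the head of slot j to the predecessor of the head of slot n+j.

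Every step uses the previous formula once, so the final formula φ has size O(1+kn). The sets that serve as atoms depend only on word lengths and indices, apart from the initial one, and are computable in logarithmic space. Let w be the head of the slot that holds the last letter of the final word. ∎

**Theorem 4.** *CTL-MC(𝒞) is P-complete, even for formulas with EU as their only operator, if*

1. *𝒞 contains all subdivisions of some frame that is not weak, or*
2. *𝒞 is a topological class of weak frames of unbounded siding depth.*

*Proof.* The upper bound is Theorem 2. For hardness we apply Lemma 3.

(1) A frame F that is not weak has a component that properly contains a cycle Z as a subgraph. Some edge of this component starts on Z and is not an edge of Z. Continuing along a shortest path back to Z gives an ear. Replace every edge of F by a path with 6n+2 edges. Then Z and its ear become an induced ring of capacity n.

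(2) We use the following fact.

**Claim 3.** *A weak frame of siding depth at least 2k contains a path with k disjoint ears whose spans are disjoint.*

By the pigeonhole principle and closure under subgraphs, there is a kind of ear such that, for every k, the class 𝒞 contains a path with k such ears of this kind. By starting with k+2 ears and deleting the outer two, we may assume that the path extends beyond its first and last span.

Consider the line with k ears of this kind in which stretches have 6n+1 states, ears have four inner states, and spans have at most one edge. It has a common subdivision with the frame just found, so it belongs to 𝒞. It can be constructed in logarithmic space from n and k in unary. ∎

## 4 The Remaining Frames: Trees and Weak Frames

We begin with trees, to which all other cases will be reduced.

**Theorem 5.** *CTL model checking on trees and LTL-PC are logspace equivalent. In particular, CTL model checking on trees is in AC¹(logDCFL).*

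One direction is easy. Turn a finite word into a path, append a state with a loop, and let the atom *in* hold at the original positions. Replace Xα by EX(*in* ∧ α) and α U β by α EU (*in* ∧ β).

For the other direction, note that the truth values of all subformulas at all states form a circuit on the product of two trees. Decomposing the trees one after the other costs a logarithmic factor for each. We instead decompose them together and obtain a single term without swaps.

### 4.1 Terms

A *term* denotes a word over {0,1}. Every word is a term. Terms are closed under dupᵢ, delᵢ, andᵢ, orᵢ, and under the binary operation *merge*. A merge interleaves two words according to a given pattern and keeps the order within each. The size of a term counts its nodes and the lengths of its constants and patterns. The length of the value of each subterm is at most the size and is computable in logarithmic space.

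The next lemma is a variant of the simulation of layered planar circuits in [2]. It adds merges and needs no past operators.

**Lemma 6.** *Evaluating terms that denote a single letter reduces to LTL-PC.*

*Proof.* Let N be the size of the term. We use a word with N²+N positions. For a subterm at depth d we construct a formula that is true at position dN+i if the i-th letter of its value is 1, and is false at all other positions. For a constant this is an atom.

Let p < q, and use intervals of positions as atoms. If θ is false strictly between p and q, then

$$([p,q) \mathbin{\mathrm{U}} \theta) \wedge \neg (p,q)$$

has the value θ(p) ∨ θ(q) at p and agrees with θ elsewhere. We call this *copying* q to p. A conjunction with ¬{q} *erases* q.

For dupᵢ, delᵢ, and orᵢ, process the letters of the argument from left to right. Copy each letter, in increasing order, to the positions where the result needs it, and then erase it. The target positions are nondecreasing and precede all source positions, so the condition for copying always holds.

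For andᵢ, complement all letters before and after an orᵢ. Complementing is a negation followed by a conjunction with the occupied interval. For a merge, move the letters of each argument to their places in the pattern, and take the disjunction of the two formulas.

Each node adds O(N) operators and uses the formula of each argument once. The translation is local given depths and lengths, so it runs in logarithmic space. The value of the term appears at position 1. ∎

### 4.2 Products of two trees

A *product circuit* consists of two ordered trees S and T, with at most two children per node, and of a *cell* for each pair (σ, τ) ∈ S × T. The input word of this cell lists first the bits up(σ′, τ) for the children σ′ of σ, and then the bits left(σ, τ′) for the children τ′ of τ. The cell turns it into the two-letter word

$$\mathrm{left}(\sigma,\tau)\;\mathrm{up}(\sigma,\tau)$$

by a bounded number of operations dup, del, and, or, and insertions of constant letters. The value of the circuit is the up-bit of the pair of roots.

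**Lemma 7.** *A product circuit can be transformed in logarithmic space into a term of size O((|S|·|T|)⁵) with the same value.*

*Proof.* Write |σ| and |τ| for the sizes of the subtrees at σ and τ. At every inner node, call the first child with a largest subtree *heavy* and the other child, if any, *light*.

Fix σ and τ. Following heavy children from σ and from τ down to leaves gives two paths, whose cells form a grid. Its rows are σ₁, …, σᵣ = σ from bottom to top, and its columns are τ = τ₁, …, τ_c from left to right. The up-bits travel upwards and the left-bits travel to the left.

For a rectangle Q in this grid we define two words.

- in(Q) lists the bits that enter Q through its bottom side, from left to right, and then those that enter through its right side, from bottom to top. A cell receives up to two bits through each side, in the order of the children.
- out(Q) lists the left-bits of its leftmost column, from bottom to top, and then the up-bits of its top row, from left to right.

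For the whole grid, in(Q) is empty, because σ₁ and τ_c are leaves. We write Out(σ, τ) for its out-word and construct a term for this word recursively.

Bits from outside the grid enter along its inner lines. If σᵢ has a light child σ′, the bits up(σ′, τⱼ) enter along the horizontal line below row i. They occur in Out(σ′, τ), in the right order. We give this line the *weight* |σ′|/|σ|. Likewise, if τⱼ has a light child τ′, the bits left(σᵢ, τ′) enter along the vertical line to the right of column j. They occur in Out(σ, τ′), and the line has weight |τ′|/|τ|. All other inner lines have weight 0. Every weight is at most 1/2, and the weights in each direction sum to at most 1.

The procedure Sweep(Q) emits operations that replace a factor in(Q) of the current word by out(Q). If Q is one cell, it emits the operations of that cell, where an insertion is a merge with a constant. Otherwise it splits Q along a line of maximum weight through its interior, with ties broken by a fixed order. Let Q₁ be the lower or right part, and let Q₂ be the other part. The procedure continues in three steps.

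1. Run Sweep(Q₁).
2. If the line has positive weight, take a fresh copy of the term for Out(σ′, τ) or Out(σ, τ′), respectively. Delete all letters except those that enter along the present segment of the line, and merge the rest into the bits that Q₁ sends across this segment.
3. Run Sweep(Q₂).

For a horizontal split, the factor changes as follows, where the names refer to the sides of the rectangles:

$$\mathrm{bot}(Q)\,\mathrm{right}(Q_1)\,\mathrm{right}(Q_2)\;\to\;\mathrm{left}(Q_1)\,\mathrm{top}(Q_1)\,\mathrm{right}(Q_2)\;\to\;\mathrm{left}(Q_1)\,\mathrm{in}(Q_2)\;\to\;\mathrm{out}(Q).$$

For a vertical split it changes as follows:

$$\mathrm{bot}(Q_2)\,\mathrm{bot}(Q_1)\,\mathrm{right}(Q)\;\to\;\mathrm{bot}(Q_2)\,\mathrm{left}(Q_1)\,\mathrm{top}(Q_1)\;\to\;\mathrm{in}(Q_2)\,\mathrm{top}(Q_1)\;\to\;\mathrm{out}(Q).$$

So sweeping the whole grid, starting from the empty word, gives a term for Out(σ, τ).

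To bound its size, we show that a line ℓ of weight ω > 0 is used for at most 2/ω splits. The segments of ℓ used in different splits do not overlap. Each begins at the border of the grid or at a perpendicular line. That line was chosen for a rectangle with ℓ passing through its interior, so its weight is at least ω. There are at most 1/ω such lines, and hence at most 1 + 1/ω ≤ 2/ω segments.

Let p = |σ|·|τ|. The grid has at most p cells and fewer than p splits, and the current word always has length O(p). Apart from the recursive copies, the term therefore has size at most Cp²/2 for a suitable constant C. A copy made at a line of weight ω belongs to a pair with product ωp. By induction on p, the total size is at most

$$\frac{C}{2}p^2+\sum_{\ell:\ \omega_\ell>0}\frac{2}{\omega_\ell}\,C(\omega_\ell\, p)^5\;\le\;\frac{C}{2}p^2+2Cp^5\cdot\frac18\sum_\ell\omega_\ell\;\le\;Cp^5 .$$

Finally, take the term for the pair of roots and delete all letters except its up-bit. The following claim completes the proof.

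**Claim 4.** *This term is computable in logarithmic space.* ∎

### 4.3 From trees to weak frames

A *lasso tree* is obtained from a tree by turning some leaves into states of new, pairwise disjoint cycles. For a set U of states, an *exit* of v ∈ U is a successor of v outside U.

**Lemma 8.** *Let φ be in negation normal form, and let U induce a lasso tree with root w in the frame of K. Suppose that the truth values of all subformulas of φ at all exits are given. Then the question whether K, w ⊨ φ reduces to LTL-PC.*

*Proof.* By Lemmas 6 and 7 it suffices to construct a product circuit.

Let S be the syntax tree of φ, with literals as leaves. For an until or release with left argument α and right argument β, order the children as β, α.

To obtain T, unroll each cycle of length L into a path of (|φ|+1)L copies of its states, starting with the state at which it is attached. Then reduce the number of children to two by inserting auxiliary nodes. Each copy inherits the atoms, the exits, and the possible loop of its state.

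For a temporal subformula ψ, let ⊙ be ∨ if its path quantifier is E, and ∧ if it is A. The *report* of ψ at a state is the truth value of α if ψ is EXα or AXα, and the truth value of ψ otherwise. In the cell of ψ and a non-auxiliary node v, let H be the ⊙ of the incoming left-bits and of the reports at the exits of v. The exits contribute one known constant, which is the neutral element of ⊙ if there are none. Writing α and β for the incoming up-bits, we define the cells as follows.

| ψ | left | up |
|---|---|---|
| literal or constant | 0 | its value at v |
| α ∧ β, α ∨ β | 0 | α ∧ β, α ∨ β |
| EXα, AXα | α | α ⊙ H if v has a loop, otherwise H |
| α EU β, α AU β | same as up | β ∨ (α ∧ H), but β for AU if v has a loop |
| α ER β, α AR β | same as up | β ∧ (α ∨ H), but β for ER if v has a loop |

At an auxiliary node the up-bit is 0. The left-bit is the ⊙ of the incoming left-bits, or 0 if ψ is not temporal. No cell needs a swap, because the bits arrive in the order β, α, H for until and release, and in the order α, H for next.

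We make one change on the unrolled cycles. Suppose ψ is an until or a release and a copy has distance less than (|ψ|−1)L from the end of its path. Then the left-bit of this cell is set to 0 for an until and to 1 for a release.

**Claim 5.** *At every copy with distance at least |ψ|L from the end of its path, the up-bit of ψ is its truth value in K. If ψ is temporal, the left-bit is its report.*

In particular this holds at the first copy of each cycle. The equations in the table are the expansion laws of CTL, with loops treated separately, and they hold in every Kripke model. By induction on ψ, and for fixed ψ from the leaves of T upwards, the up-bits and reports are therefore correct at all states outside the cycles. So the value of the circuit is the truth value of φ at w. ∎

*Proof of Theorem 5.* It remains to reduce trees to LTL-PC. Put φ into negation normal form and apply Lemma 8 to the subtree at w, which has no exits. The upper bound follows from Theorem 2. ∎

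**Theorem 9.** *On weak frames of siding depth at most k, CTL model checking is solvable by uniform circuits with logDCFL oracle gates, of polynomial size and depth O((k+1) log n). For constant k, it is also solvable in logarithmic space with oracles for LTL-PC and directed reachability.*

*Proof.* Reachability, the relation ⇒, and the ranks are computable with an NL oracle. For ⇒, note that there are two paths from X to Y if and only if some component reachable from X has two outgoing edges that both lead on to Y.

We compute the truth values of all subformulas of the negation normal form in rounds i = 0, …, k. Round i treats all states w of rank i in parallel.

Let U be the set of states of rank i that are reachable from w. Ranks do not increase along edges, so paths from w to states of U stay in U, and all exits have smaller rank. No two components in U are related by ⇒. Hence each of them is reached from the component of w by exactly one path of the condensation, and no edge within U leaves a cycle. Thus U induces a lasso tree with root w. The values at its exits are known from earlier rounds, so Lemma 8 applies.

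Each round consists of polynomially many logspace computable queries to LTL-PC. Both statements follow, the first by Theorem 2. ∎

Together with Section 3, this gives the classification.

**Theorem 10.** *Let 𝒞 be a topological class that contains a frame with an edge.*

1. *If all frames in 𝒞 are weak and their siding depth is bounded, then CTL-MC(𝒞) is in AC¹(logDCFL). It is hard for LTL-PC, and it is logspace Turing reducible to LTL-PC together with directed reachability.*
2. *Otherwise CTL-MC(𝒞) is P-complete, even for formulas with EU as their only operator.*

*Proof.* The class contains all directed paths, so the easy direction of Theorem 5 gives hardness for LTL-PC. The rest is Theorems 4 and 9. ∎

## 5 Conclusion

On a topological class of frames, CTL model checking is P-hard if truth values can overtake each other arbitrarily often, either at a siding on a cycle or at many sidings in succession. In all other cases it is in NC. Branching alone adds nothing, since CTL on trees is exactly as hard as LTL on paths. Every upper or lower bound for one of these two problems, in terms of a class closed under logspace reductions, thus applies to the other.

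The boundary differs from the one for LTL in [10]. Weakness lowers the complexity of LTL from PSPACE to coNP. For CTL, a chain of acyclic diamonds is already as hard as the general case.

We have not determined the exact complexity of LTL-PC itself. We also leave open the classes that are not invariant under subdivision. Their ears may be too short to hold a slot, as in chains of transitive triangles, and then Lemma 3 does not apply.

## 6 Appendix

### 6.1 Frames with sidings

**Proof of Claim 1.** Let ψ = P EU φ. Outside P it agrees with φ. On P the formula φ is false, and a path from P can enter a loaded slot only at its head. So a state of P satisfies ψ if and only if it reaches, through P, a source loaded with 1.

The formula ψ EU M holds on M. Suppose it holds at v ∉ M, and take a shortest witnessing path. Its last two states are the head and the marker of one slot. The predecessor of this head lies neither in P nor in a slot, so ψ is false there. Hence v is that head.

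Thus ψ EU M holds exactly on M and at those heads of slots with marker in M that satisfy ψ. This is the stated load. ∎

**Proof of Claim 2.** The formula ψ = {s₃ᵢ} EU φ differs from φ at most at s₃ᵢ, where its value is y.

The formula ψ′ = ψ EU M′ agrees with ψ outside slot i. At the marker of slot i it has the value y, and at the head it has the value x ∧ y.

Among the predecessors of heads, only s₃ᵢ can satisfy ψ′, and it precedes slot i+1, whose marker is not in M″. As in the proof of Claim 1, ψ′ EU M″ therefore holds exactly on M″ and at the corresponding heads that satisfy ψ′. ∎

**Proof of Claim 3.** Let X₀ ⇒ ⋯ ⇒ X₂ₖ. For each i, choose a path from Xᵢ to Xᵢ₊₁ in the condensation, containing a cycle component if possible. Lift the concatenation of these paths to a simple path Π in the frame.

Call a state *i-intermediate* if it is reachable from Xᵢ and reaches Xᵢ₊₁. The i-intermediate states of Π are those in the components of the i-th chosen path. We find an ear of Π that consists, together with its span, of i-intermediate states.

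If one of these components is a cycle, Π meets it in a subpath from some state b to some state a. The rest of the cycle, from a to b, is such an ear.

Otherwise all these components are single states. By Definition 1 and our choice, there is then a second path from Xᵢ to Xᵢ₊₁ in the condensation. Lift it to a simple path Π′. Let a be the state where Π′ first departs from Π, and let b be the next state of Π′ on Π. All states of Π′ are i-intermediate, so its part from a to b is such an ear.

For j ≥ i+2, no state is both i-intermediate and j-intermediate, since Xⱼ does not reach Xᵢ₊₁. The ears for i = 0, 2, …, 2k−2 are as required. ∎

### 6.2 Trees and weak frames

**Proof of Claim 4.** Subtree sizes, heavy paths, and weights are computable in logarithmic space.

First fix (σ, τ), and consider the list of operations emitted by Sweep, with the recursive copies left as references. A rectangle is given by four numbers. Its two parts are found by comparing weights, and its parent is found by descending from the whole grid. So the tree of splits can be traversed without a stack.

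The position at which in(Q) starts in the current word is computed during the same descent. In a horizontal split, it is unchanged for Q₁ and grows by the number of rows of Q₁ for Q₂. In a vertical split, it grows by the length of bot(Q₂) for Q₁ and is unchanged for Q₂. These positions and the current length determine all indices and patterns. Hence the list is computable in logarithmic space.

We output the whole term in postfix notation and keep a stack of the pending references. A reference at a line of weight ω is determined by three data:

- the direction of the line;
- its position among the lines of this direction when sorted by decreasing weight, which is at most 1/ω;
- the number of the segment, which is at most 2/ω.

Since ω ≤ 1/2, a self-delimiting code for these data has O(log(1/ω)) bits. The weights on the stack multiply to at least 1/(|S|·|T|), so the stack has O(log(|S|·|T|)) bits. The current pair (σ, τ), and the place at which to resume after a reference, are recomputed by replaying the stack from the roots. ∎

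**Proof of Claim 5.** Identify a copy with its distance d from the end of its path. We use induction on ψ.

The claim is clear for literals and constants. For other ψ, the up-bits of the arguments are correct at all d ≥ (|ψ|−1)L. This settles ∧ and ∨. It also settles EX and AX, because the cell at d ≥ |ψ|L uses the argument only at d and d−1.

Let ψ be an until with arguments α and β. For d ≥ (|ψ|−1)L, both output bits at d equal f_v(left(ψ, d−1)). Here v is the state copied at d, and f_v is a monotone unary Boolean function that depends only on v. The true values of ψ around the cycle satisfy the same equations.

Let d ≥ |ψ|L. The copies d, d−1, …, d−L+1 run through the whole cycle and lie in the range just described. If some f_v is constant, the first such function along these copies determines both the computed and the true value, so they agree.

Otherwise every f_v is the identity, and the computed value is the 0 that we fixed at distance (|ψ|−1)L−1. Since f_v(0) = 0, the formula β is false on the whole cycle. So α AU β fails along the cycle. For α EU β, the equation f_v(1) = 1 shows that α holds on the whole cycle, and then f_v(0) = 0 shows that no exit satisfies ψ. Hence ψ is false in this case too.

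The argument for release is dual. ∎
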